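\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Composition factors of Specht modules]{The complexity of the
composition factors of Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

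\begin{abstract}
Let $p$ be an odd prime. We prove that the Specht module $S^\lambda$ has a
composition factor whose complexity is the $p$-weight of $\lambda$ if and
only if $\lambda$ is not $p\times p$. Equivalently, the VIGRE conjecture
holds for a suitable modular reduction of every irreducible character of a
symmetric group. We deduce this from a classification of the simple modules
of maximal complexity for the Hecke algebras of type $A$ at a complex
primitive $p$th root of unity. The complexity of such a module is the weight
of its block, unless the weight is positive, the core is empty and all
normal nodes have residue zero.
\end{abstract}
\maketitle

\section{Introduction}

The complexity of a module, defined by Alperin and Evens \cite{AE}, is the
rate of growth of its minimal projective resolution. For a group algebra it
can be read from the rank varieties of the module, by the work of Carlson
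\cite{Ca} and of Avrunin and Scott \cite{AS}. A module in a $p$-block of
weight $w$ of a symmetric group has complexity at most $w$, and one would
like to know which of the standard modules attain this bound. Hemmer and
Nakano \cite{HN} answered the question for Young modules. For Specht modules
there is a conjectural answer. Call a partition $p\times p$ if all its parts
and all their multiplicities are divisible by $p$.

\begin{conj}[UGA VIGRE, see \cite{He}]\label{vigre}
Let $\lambda$ have $p$-weight $w$. The Specht module $S^\lambda$ fails to
have complexity $w$ exactly when $\lambda$ is $p\times p$.
\end{conj}

Hemmer \cite{He} showed that the complexity does drop for $p\times p$
partitions. In the other direction, Lim treated the blocks with $w<p$ and
some further families \cite{L1}, and all hook partitions \cite{L2}. Less is
known about the simple modules $D^\mu$. Lim and Tan \cite{LiT} proved that
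they have complexity $w$ in Rouquier blocks with $w<p$. They also proved
that, for odd $p$, the only simple module of weight $2$ and smaller
complexity is $D^{(p+1,1^{p-1})}$. Jiang \cite{Ji} dealt with some two-part
partitions. Lim and Wang \cite{LW} showed that $D^{(wp-p+1,1^{p-1})}$ has
complexity $w-1$ for odd $p$ and $w\not\equiv1\pmod p$. For Hecke algebras in
characteristic zero, Nakano and Xiang \cite{NX} developed support varieties
and computed them for permutation modules, Young modules and some classes of
Specht modules.

We show that, for odd $p$ and for all partitions, the dichotomy predicted by
Conjecture \ref{vigre} is correct at the level of composition factors.

\begin{thm}\label{main specht}
Let $p$ be an odd prime and let $\lambda$ be a non-empty partition of
$p$-weight $w$. The following are equivalent.
\begin{enumerate}
\item[(i)] The partition $\lambda$ is not $p\times p$.
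\item[(ii)] Some composition factor of $S^\lambda$ has complexity $w$.
\item[(iii)] The ordinary irreducible character labelled by $\lambda$ is
afforded by a lattice, over the ring of integers of a finite extension of
$\Q_p$, whose modular reduction has complexity $w$.
\end{enumerate}
\end{thm}

Theorem \ref{main specht} follows from a result about simple modules. Let
$\Hk_n$ be the Iwahori--Hecke algebra of $\Sym_n$ at a primitive $p$th root
of unity in characteristic zero. Its simple modules $D_0^\mu$ are labelled
by the $p$-regular partitions $\mu$ of $n$. We call a $p$-regular partition
\emph{exceptional} if it is non-empty, its $p$-core is empty and all its
normal nodes have residue $0$. For example, $(wp-p+1,1^{p-1})$ is
exceptional for every $w\geq2$.

\begin{thm}\label{main hecke}
Let $p$ be an odd prime and let $\mu$ be a $p$-regular partition of
$p$-weight $w$. The complexity of $D_0^\mu$ is $w$ if $\mu$ is not
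exceptional, and is less than $w$ if $\mu$ is exceptional.
\end{thm}

In particular, every simple $\Hk_n$-module has complexity equal to its
weight when $p\nmid n$. For symmetric groups we obtain the following
extension of the weight $2$ theorem of Lim and Tan.

\begin{cor}\label{main simple}
Let $p$, $\mu$ and $w$ be as in Theorem \ref{main hecke}, and suppose that
$\dim D^\mu=\dim D_0^\mu$. Then $D^\mu$ has complexity $w$ if and only if
$\mu$ is not exceptional. This applies to every $\mu$ with $w\leq4$ and
$w<p$.
\end{cor}

The main work is a lower bound. We obtain it from a pole of the inverse of
the graded Cartan matrix, in the spirit of the generic dimension bounds of
\cite{NPV}. The pole has order $w$ when the canonical basis vector $G(\mu)$
of the Fock space occurs in $B^w|\kappa\rangle$ at $v=e^{\pi i/p}$. Here
$\kappa$ is the core of $\mu$ and $B$ is the operator that adds a rim
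$p$-hook. The key point is that no cancellation takes place when $B$ is
iterated in the canonical basis at this value of $v$. This follows from
Gabber's theorem applied to Gaitsgory's central sheaves, a combination used
earlier by Bezrukavnikov \cite{Bez} in the study of cells. Since there is no
cancellation, we can argue by induction along the strings of the crystal
graph. Informally, the adjoint of $B$ records the stable Jordan type of a
module on a $p$-cycle. Functors of that kind are shown to commute with
$i$-induction in \cite{HK}, although we do not use this.

\begin{rem}
We do not prove Conjecture \ref{vigre} itself. The Specht module is one
particular reduction of its character, whereas the reduction that we use in
Theorem \ref{main specht}(iii) is semisimple. Nor do we find the exact
complexity for exceptional $\mu$. The prime $2$ has to be excluded from
Theorem \ref{main specht}: the normal Klein four-subgroup of $\Sym_4$ acts
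trivially on $S^{(2,2)}$, which therefore has complexity $2$.
\end{rem}

\section{Background and notation}\label{background}

We refer to \cite{Be} for varieties of modules, and to \cite{JK} and
\cite{Ma} for symmetric groups and Hecke algebras. From now on $p$ is an odd
prime and $k$ is an algebraically closed field of characteristic $p$. The
words regular, core, weight and residue refer to $p$. Modules over groups
and over $\Hk_n$ are finite-dimensional.

\subsection{Partitions}
For a partition $\lambda$ and $t\in\Z$, the $t$th \emph{runner} of $\lambda$
is
$$A_t=\{y\in\Z\mid t+py=\lambda_j-j\text{ for some }j\geq1\}.$$
Its elements are called beads. We have $A_{t+p}=A_t-1$, so any $p$
consecutive runners determine $\lambda$. Put $I(c)=\{y\in\Z\mid y<c\}$. A
runner of this form is \emph{flush}. The \emph{charge} of $A_t$ is the
integer $c$ with $|A_t\setminus I(c)|=|I(c)\setminus A_t|$. The core of
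$\lambda$ has flush runners with the same charges as those of $\lambda$. The
displacements of the beads on $p$ consecutive runners form the components of
the $p$-quotient of $\lambda$.

Let $i\in\Z/p\Z$ and $t\equiv i\pmod p$. The addable $i$-nodes of $\lambda$
correspond to the elements of $A_{t-1}\setminus A_t$, and the removable ones
to the elements of $A_t\setminus A_{t-1}$. Listing these elements in
increasing order, with $+$ for addable and $-$ for removable, gives the
\emph{$i$-signature}. Deleting adjacent pairs $-+$ for as long as possible
leaves a word $+^{\ph_i(\lambda)}-^{\eps_i(\lambda)}$. The surviving signs
$-$ mark the \emph{normal} $i$-nodes. The crystal operator $\tf_i$ adds the
node of the last surviving $+$, and $\te_i$ removes the node of the first
surviving $-$. Both operators preserve regularity. Every non-empty regular
partition has a normal node.

The number $h_i(\lambda)=\ph_i(\lambda)-\eps_i(\lambda)$ is the charge of
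$A_{t-1}$ minus that of $A_t$, so it depends only on the core. If the core
is empty then $h_0=1$ and $h_j=0$ for $j\neq0$. Otherwise $h_j<0$ for some
$j$, and $h_j\neq0$ for some $j\neq0$. If $\lambda$ has $n_j$ nodes of
residue $j$, then its weight is $w(\lambda)=n_0-\frac12\sum_j(n_j-n_{j+1})^2$,
and $h_i=\delta_{i0}+n_{i-1}+n_{i+1}-2n_i$. So if $\lambda^+$ is obtained
from $\lambda$ by adding $a$ nodes of residue $i$, then
\begin{equation}\label{weight change}
w(\lambda^+)=w(\lambda)+a\,(h_i(\lambda)-a).
\end{equation}
The core of $\lambda^+$ depends only on $a$, $i$ and the core of $\lambda$.

\begin{lem}\label{pxp}
A partition is $p\times p$ if and only if its core is empty and all its
removable nodes have residue $0$.
\end{lem}
\begin{proof}
Addable and removable nodes alternate along the rim of $\lambda$. The first
has content $\lambda_1$. The gaps between successive contents are the
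multiplicities of the parts and the differences between successive distinct
parts, the last part being compared with $0$. So $\lambda$ is $p\times p$ if
and only if all these nodes have residue $0$. It remains to note that the
core is empty if and only if, for each $j\neq0$, there are as many addable
as removable $j$-nodes.
\end{proof}

\subsection{Complexity}
Let $M$ be a module over a finite-dimensional algebra, with minimal
projective resolution $P_\bullet$. Its complexity $\cx(M)$ is the least
integer $c\geq0$ with $\dim P_j=O(j^{c-1})$. It is at most the largest
complexity of a composition factor, with equality if $M$ is semisimple. For
a group algebra, $\cx(M)$ is the largest dimension of the rank variety
$V^\sharp_E(M)$ as $E$ runs over the elementary abelian $p$-subgroups.
The next lemma is Hemmer's argument from \cite{He}.

\begin{lem}\label{upper}
Let $M$ be a $k\Sym_n$-module in a block of weight $w$. Then $\cx(M)\leq w$.
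If $n=pw>0$ and $M{\downarrow_{\Sym_{n-1}}}$ lies in a block of weight
$w-2$, then $\cx(M)<w$.
\end{lem}
\begin{proof}
The defect groups have $p$-rank $w$, which gives the first statement. Let
$E_s\leq\Sym_{ps}$ be generated by $s$ disjoint $p$-cycles. As $p$ is odd,
every elementary abelian $p$-subgroup of $\Sym_{pw}$ of rank $w$ is
conjugate to $E_w$. So if $\cx(M)=w$, then $V^\sharp_{E_w}(M)=k^w$, and
hence $V^\sharp_{E_{w-1}}(M)=k^{w-1}$. Since $E_{w-1}\leq\Sym_{n-1}$, this
contradicts the first statement for $M{\downarrow_{\Sym_{n-1}}}$.
\end{proof}

The algebra $\Hk_n$ is split over the $p$th cyclotomic field, and complexity
is unchanged by field extensions. We may therefore take the ground field of
$\Hk_n$ to be the field of fractions $K$ of $\mathcal O=\Z_p[\xi]$, where
$\xi$ is a primitive $p$th root of unity. The Hecke algebra over
$\mathcal O$ with parameter $\xi$ reduces to $k\Sym_n$. For an
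$\Hk_n$-module $M$, we write $\overline M$ for the reduction of any full
lattice in $M$. Its composition factors do not depend on the lattice. The
Specht module $S_0^\lambda$ of $\Hk_n$ reduces to $S^\lambda$, and $D^\mu$
is a composition factor of $\overline{D_0^\mu}$. The blocks of both algebras
are labelled by cores, compatibly with reduction. By \cite{Br}, the
$i$-restriction of $D_0^\mu$ is non-zero if and only if $\eps_i(\mu)>0$.

\begin{lem}\label{reduction}
We have $\cx(M)\leq\cx(\overline M)$ for every $\Hk_n$-module $M$.
\end{lem}
\begin{proof}
Since $\mathcal O$ is complete, the chosen lattice has a projective
resolution which reduces to the minimal resolution of $\overline M$.
Extending scalars to $K$ gives a projective resolution of $M$ whose terms
have the same dimensions.
\end{proof}

\subsection{The Fock space}
Let $\mathcal A=\Z[v,v^{-1}]$ and $[j]=(v^j-v^{-j})/(v-v^{-1})$. The Fock
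space $\F$ is the free $\mathcal A$-module with a basis $|\lambda\rangle$
indexed by all partitions. Let $\langle\ ,\ \rangle$ be the bilinear form
for which this basis is orthonormal, and put
$\mathcal L=\bigoplus_\lambda\Z[v]|\lambda\rangle$. The divided powers
$f_i^{(a)}$ of the Chevalley generators of
$U_v(\widehat{\mathfrak{sl}}_p)$ act on $\F$. We need the following results.

\begin{enumerate}
\item[(F1)] \cite{LT} The canonical basis
$G(\mu)\in|\mu\rangle+v\mathcal L$, indexed by all partitions, is a
$\Z[v]$-basis of $\mathcal L$. The vector $G(\mu)$ involves only partitions
with the same core and weight as $\mu$. The $G(\mu)$ with $\mu$ regular form
the lower global basis of the submodule $U$ generated from
$|\varnothing\rangle$ by the $f_i^{(a)}$.

\item[(F2)] \cite{K1,K2} Fix $i$ and put $U_a=\sum_{r\geq a}f_i^{(r)}U$.
Then $U_a$ is spanned by the $G(\mu)$ with $\mu$ regular and
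$\eps_i(\mu)\geq a$. If $\mu$ is regular, $\eps_i(\mu)=0$ and
$0\leq a\leq\ph_i(\mu)$, then $f_i^{(a)}G(\mu)\equiv G(\tf_i^a\mu)$ modulo
$U_{a+1}$.

\item[(F3)] \cite{KMS,LT} There are operators $B_m$ on $\F$, for
$m\in\Z\setminus\{0\}$, which commute with the $f_i^{(a)}$. The operator
$B_m$ preserves cores, lowers weights by $m$ and is adjoint to $B_{-m}$. We
have $[B_m,B_l]=0$ if $m+l\neq0$, and for $m>0$
$$[B_m,B_{-m}]=\gamma_m:=m\,(1+v^{-2m}+\dots+v^{-2m(p-1)}).$$
The $B_m$ with $m>0$ annihilate $U$, and over $\Q(v)$ we have
$\F=\Q(v)[B_{-1},B_{-2},\ldots]\otimes U$. The \emph{ribbon operator}
$B=B_{-1}$ is given by
$$B|\lambda\rangle=\sum_\mu(-v)^{-\ell(\mu/\lambda)}|\mu\rangle,$$
where $\mu/\lambda$ runs over the rim $p$-hooks and $\ell$ is the leg
length.

\item[(F4)] \cite{BK,HM} The algebra $\Hk_n$ is $\Z$-graded. For suitable
gradings of the simple modules, its graded Cartan matrix is
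$C=(\langle G(\mu),G(\nu)\rangle)$, where $\mu$ and $\nu$ run over the
regular partitions of $n$.
\end{enumerate}

\section{The ribbon operator}\label{ribbon}

Let $\zeta=e^{\pi i/p}$. Define Laurent polynomials $b^{(s)}_{\mu\nu}$ by
$$B^sG(\nu)=\sum_\mu b^{(s)}_{\mu\nu}\,G(\mu),$$
and put $b_{\mu\nu}=b^{(1)}_{\mu\nu}$. We write $\nu\rightsquigarrow\mu$ if
$b^{(s)}_{\mu\nu}(\zeta)\neq0$ for some $s\geq0$. If $\mu$ has core $\kappa$
and weight $w$, we put $g(\mu)=b^{(w)}_{\mu\kappa}(\zeta)$. We call $\mu$
\emph{accessible} if $g(\mu)\neq0$, that is, if $\kappa\rightsquigarrow\mu$.

For example, let $p=3$. The coefficients in $B^2|\varnothing\rangle$ of the
vectors $G(\mu)$ with $\mu=(6)$, $(5,1)$, $(4,1^2)$, $(3^2)$, $(3,2,1)$ are
$1$, $-[2]$, $[3]$, $[2]^2$, $-[2]^3$. Among these partitions, only the
exceptional one, $(4,1^2)$, fails to be accessible.

\begin{prop}\label{lower}
If $\mu$ is regular and accessible of weight $w$, then
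$\cx(D_0^\mu)\geq w$.
\end{prop}
\begin{proof}
We first show that $(C^{-1})_{\mu\mu}$ has a pole of order $w$ at $v=\zeta$.
For a partition $\tau$ with $m_j$ parts equal to $j$, put
$$B_{\pm\tau}=\prod_jB_{\pm j}^{\,m_j},\qquad
c_\tau=\prod_j\frac{(-1)^{m_j}}{m_j!\,\gamma_j^{m_j}}.$$
Consider the operator $\Pi=\sum_\tau c_\tau B_{-\tau}B_\tau$ over $\Q(v)$.
It is the product over $j\geq1$ of the commuting operators
$\sum_m(-1)^m(m!\,\gamma_j^m)^{-1}B_{-j}^mB_j^m$. If $B_ju=0$, then the
$j$th operator multiplies $B_{-j}^su$ by
$\sum_m(-1)^m\binom sm=\delta_{s0}$. By (F3), $\Pi$ is therefore the
orthogonal projection onto $\Q(v)U$.

Let $L\in\F$ satisfy $\langle L,G(\nu)\rangle=\delta_{\mu\nu}$ for all
partitions $\nu$. The vector $\Pi L$ lies in $\Q(v)U$, and
$\langle\Pi L,G(\nu)\rangle=\delta_{\mu\nu}$ for regular $\nu$. Hence
$\Pi L=\sum_\nu(C^{-1})_{\nu\mu}G(\nu)$, and
\begin{equation}\label{diagonal}
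(C^{-1})_{\mu\mu}=\langle\Pi L,L\rangle
=\sum_{|\tau|\leq w}c_\tau\langle B_\tau L,B_\tau L\rangle.
\end{equation}
The inner products on the right lie in $\mathcal A$. Each $\gamma_j$ has at
most a simple zero at $\zeta$, and $\gamma_1(\zeta)=0$. So the terms with
$\tau\neq(1^w)$ have poles of order less than $w$. If $\kappa$ is the core
of $\mu$, then $B_1^wL=b^{(w)}_{\mu\kappa}|\kappa\rangle$. The term with
$\tau=(1^w)$ is thus $(-1)^w(b^{(w)}_{\mu\kappa})^2/(w!\,\gamma_1^w)$, and
it has a pole of order $w$.

Now let $P_\bullet$ be the minimal graded projective resolution of
$D_0^\mu$. Let $m_j(v)\in\mathbb N[v,v^{-1}]$ be the graded multiplicity in
$P_j$ of the projective cover of $D_0^\mu$. By (F1) and (F4), the entries of
$C-I$ lie in $v\Z[v]$. By induction on $j$, the composition factors of the
$j$th syzygy are all shifted by at least $j$. Hence
$m_j(v)\in v^j\mathbb N[v]$, and
$$(C^{-1})_{\mu\mu}=\sum_{j\geq0}(-1)^jm_j(v)$$
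as power series. Let $c=\cx(D_0^\mu)$. For complex $v$ with $|v|<1$ we
obtain
$$\bigl|(C^{-1})_{\mu\mu}(v)\bigr|\leq\sum_{j\geq0}\dim P_j\cdot|v|^j
=O\bigl((1-|v|)^{-c}\bigr).$$
Letting $v$ tend radially to $\zeta$ gives $c\geq w$.
\end{proof}

The next theorem is the reason for working with the canonical basis.

\begin{thm}\label{positivity}
For all partitions $\lambda,\mu$ and all $s,t\geq0$, we have
$$\bigl|b^{(s+t)}_{\mu\lambda}(\zeta)\bigr|
=\sum_\nu\bigl|b^{(s)}_{\mu\nu}(\zeta)\bigr|\,
\bigl|b^{(t)}_{\nu\lambda}(\zeta)\bigr|.$$
In particular, the relation $\rightsquigarrow$ is transitive.
\end{thm}
\begin{proof}
Fix $r$ larger than the sizes of all the partitions involved. We shall find
signs $\eta$ and $\sigma(\mu)$ such that, for partitions of size at most
$r$,
\begin{equation}\label{signs}
\eta\,\sigma(\mu)\sigma(\nu)\,b_{\mu\nu}\in\sum_{j\geq1}\mathbb N\,[j].
\end{equation}
This is enough. Indeed, a rim $p$-hook has leg length at most $p-1$, so
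$B\mathcal L\subseteq v^{1-p}\mathcal L$. By (F1) we get
$b_{\mu\nu}\in v^{1-p}\Z[v]$. So only the $[j]$ with $j\leq p$ occur in
\eqref{signs}. At $v=\zeta$ these take the non-negative values
$\sin(j\pi/p)/\sin(\pi/p)$. It follows that
$\eta^s\sigma(\mu)\sigma(\nu)b^{(s)}_{\mu\nu}(\zeta)\geq0$ for all $s$, and
the stated identity results from $B^{s+t}=B^sB^t$.

To prove \eqref{signs}, we recall the construction of $\F$ in \cite{VV} and
\cite[\S\S2, 5--7]{LT}. Let $\widehat H$ be the extended affine Hecke
algebra of $\mathrm{GL}_r$ over $\Q(v)$. Let $C'_x$ be its Kazhdan--Lusztig
basis, and let $z=Y_1^{-1}+\dots+Y_r^{-1}$, where the $Y_j$ are the
Bernstein generators. The element $z$ is central. One forms a direct sum
$\mathcal P$ of left ideals $\widehat HC'_u$, where each $u$ is the longest
element of a parabolic subgroup of $\Sym_r$. Each of these ideals is spanned
by the $C'_x$ that it contains. Put
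$\F_r=\mathcal P/\sum_sC'_s\mathcal P$, where $s$ runs over the simple
reflections of $\Sym_r$. A basis element $C'_x$ of $\mathcal P$ maps to zero
if $sx<x$ for some such $s$, and the others map to a basis of $\F_r$. The
span of the partitions of size at most $r$ embeds in $\F_r$. Under this
embedding $G(\mu)$ is, up to sign, the image of one basis element
$C'_{x(\mu)}$, and $B$ acts as $z$ as long as the sizes stay at most $r$.
Write
$$zC'_x=\sum_yc_{yx}(v)\,C'_y.$$
If $\mu$ and $\nu$ have the same core, then
$b_{\mu\nu}=\sigma'(\mu)\sigma'(\nu)c_{x(\mu)x(\nu)}$ for certain signs
$\sigma'$. So it suffices to show that, for a fixed sign $\eta$,
\begin{equation}\label{hecke signs}
\eta\,(-1)^{\ell(x)+\ell(y)}c_{yx}\in\sum_{j\geq1}\mathbb N\,[j].
\end{equation}

Consider Iwahori-equivariant mixed perverse sheaves on the affine flag
variety of $\mathrm{GL}_r$ over a finite field $\mathbb F_q$, and let $v$
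stand for $q^{-1/2}$. The intersection cohomology sheaf $\IC_x$, normalised
to be pure of weight $0$, has trace function $(-1)^{\ell(x)}C'_x$. Up to a
sign $\eta$, the element $z$ is the trace function of Gaitsgory's central
sheaf $Z$ attached to an $r$-dimensional minuscule representation; see
\cite{Ga} and \cite[\S2.7]{GH}. The convolution $Z*\IC_x$ is perverse. In
fact it is the sheaf of nearby cycles of a pure perverse sheaf of weight $0$
\cite[Proposition 6]{Ga}. Let $m_{y,j}$ be the geometric multiplicity of
$\IC_y$ in the graded piece $\gr_j(Z*\IC_x)$ of the weight filtration.
Comparing trace functions over all finite extensions of $\mathbb F_q$ gives
$$\eta\,(-1)^{\ell(x)+\ell(y)}c_{yx}=\sum_jm_{y,j}\,v^{-j}.$$
By Gabber's theorem \cite[Theorem 5.1.2]{BB}, the weight filtration of
$Z*\IC_x$ is its monodromy filtration. So the logarithm of monodromy $N$
maps $\gr_j$ to $\gr_{j-2}$, and $N^j\colon\gr_j\to\gr_{-j}$ is an
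isomorphism for $j\geq0$, up to Tate twists. Hence
$m_{y,j}=m_{y,-j}\geq m_{y,j+2}$ for $j\geq0$. This is \eqref{hecke signs}.
\end{proof}

We next compare $B$ with the crystal operators. Note that if $\mu$ has core
$\kappa$ and $\eps_i(\mu)=0$, then $h_i(\kappa)=\ph_i(\mu)\geq0$. As the
runners of $\kappa$ are flush, it follows that $\eps_i(\kappa)=0$ and
$\ph_i(\kappa)=\ph_i(\mu)$.

\begin{prop}\label{string}
Let $\mu$ be regular, with core $\kappa$ and weight $w$. Suppose that
$\eps_i(\mu)=0$ and $\ph_i(\mu)=m$. For $0\leq a\leq m$, the coefficient of
$G(\tf_i^a\mu)$ in $B^wG(\tf_i^a\kappa)$ takes the value $g(\mu)$ at
$v=\zeta$. Consequently:
\begin{enumerate}
\item[(i)] $\tf_i^m\mu$ is accessible if and only if $\mu$ is accessible;
\item[(ii)] if $\mu$ and $\tf_i^a\kappa$ are accessible, then so is
$\tf_i^a\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\omega_j=(p-j,1^j)$ for $0\leq j\leq p-1$. We have
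$G(\omega_j)=|\omega_j\rangle+v|\omega_{j+1}\rangle$ for $j<p-1$, and
$G(\omega_{p-1})=|\omega_{p-1}\rangle$. Since $[j+1]-v[j]=v^{-j}$, we get
$$B|\varnothing\rangle=\sum_{j=0}^{p-1}(-1)^j[j+1]\,G(\omega_j).$$
The only non-regular partition here is $\omega_{p-1}$, and its coefficient
vanishes at $\zeta$. We specialise $v$ to $\zeta$ for the rest of the proof,
so that $B|\varnothing\rangle\in U$. As $B$ commutes with all divided
powers, it preserves $U$ and each $U_a$.

In particular $B^wG(\kappa)=\sum_\nu g(\nu)G(\nu)$, where $\nu$ runs over
the regular partitions with core $\kappa$ and weight $w$. If
$\eps_i(\nu)>0$, then $G(\nu)\in U_1$, and so $f_i^{(a)}G(\nu)\in U_{a+1}$.
If $\eps_i(\nu)=0$, then $\ph_i(\nu)=m$. By (F2), modulo $U_{a+1}$ we have
$$B^wG(\tf_i^a\kappa)\equiv f_i^{(a)}B^wG(\kappa)
\equiv\sum_{\eps_i(\nu)=0}g(\nu)\,G(\tf_i^a\nu).$$
Since $\eps_i(\tf_i^a\mu)=a$, the vector $G(\tf_i^a\mu)$ does not occur in
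any element of $U_{a+1}$. This proves the first assertion.

By \eqref{weight change}, $\tf_i^m\kappa$ is the core of $\tf_i^m\mu$, and
(i) follows. In (ii), let $\kappa'$ be the common core of $\tf_i^a\kappa$
and $\tf_i^a\mu$. Then
$\kappa'\rightsquigarrow\tf_i^a\kappa\rightsquigarrow\tf_i^a\mu$, and
Theorem \ref{positivity} applies.
\end{proof}

One family of partitions has to be handled by direct calculation. The
\emph{Rouquier core} $\rho(w)$ is the core that has $p$ consecutive runners
whose charges increase in steps of $w-1$. We number these runners
$0,\ldots,p-1$, and write $(\lambda^0,\ldots,\lambda^{p-1})$ for the
corresponding $p$-quotient of a partition $\lambda$ with this core.

\begin{prop}\label{rouquier}
Let $\mu$ have core $\rho(w)$ and weight $w\geq1$. If $\mu^j=(1^w)$ for some
$j\geq1$, then $\mu$ is accessible.
\end{prop}
\begin{proof}
For $\lambda$ with core $\rho(w)$ and weight at most $w$, identify
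$|\lambda\rangle$ with the product of Schur functions
$\prod_ls_{\lambda^l}(X_l)$ in alphabets $X_0,\ldots,X_{p-1}$. Let
$\theta_l$ be the ring homomorphism defined on power sums by
$$\theta_l(\mathrm p_m)=\mathrm p_m(X_l)-(-v)^m\mathrm p_m(X_{l-1}),$$
where $X_{-1}$ is empty. The formula of Leclerc and Miyachi \cite[\S6]{LM}
states that $G(\lambda)=\prod_l\theta_l(s_{\lambda^l})$.

Suppose that a bead on runner $l$ moves from $y$ to $y+1$, and that the
resulting partition $\lambda$ has weight at most $w$. If runner $l$ has
charge $c$, then $c-|\lambda^l|\leq y\leq c+|\lambda^l|-2$. Every later
runner contains $I(c+|\lambda^l|-1)$, so it contains $y$. Every earlier
runner is contained in $I(c-|\lambda^l|+1)$, so it does not contain $y+1$.
The added rim hook therefore has leg length $p-1-l$. By Pieri's rule, $B$
acts in this range as multiplication by
$$\sum_l(-v)^{l+1-p}\,\mathrm p_1(X_l)
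=\sum_l(-1)^{p-1-l}[p-l]\,\theta_l(\mathrm p_1).$$
The Schur function $s_{(1^w)}$ occurs once in $\mathrm p_1^w$. So the
coefficient of $G(\mu)=\theta_j(s_{(1^w)})$ in $B^w|\rho(w)\rangle$ is
$\pm[p-j]^w$. It does not vanish at $\zeta$, as $1\leq j\leq p-1$.
\end{proof}

\section{Proofs of the main theorems}

In view of Proposition \ref{lower}, what we need is the following
combinatorial statement.

\begin{thm}\label{accessible}
Every regular partition that is not exceptional is accessible.
\end{thm}

We argue by induction on the weight. Proposition \ref{string} shows that a
minimal counterexample is obtained from a core by adding nodes of one
residue, so that its $p$-quotient consists of a single rectangle. We then
rearrange its runners. Either this splits the rectangle, and the induction
applies again, or it leads to a partition covered by Proposition
\ref{rouquier}.

\subsection{Reduction to a single rectangle}
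Let $\mu$ be regular with $\eps_j(\mu)\ph_j(\mu)=0$, so that $\mu$ is one
end of a $j$-string in the crystal graph. Replacing $\mu$ by the other end
of the string will be called a \emph{$j$-move}. This is the crystal version
of the reductions of Scopes \cite{Sc}. By \eqref{weight change} and
Proposition \ref{string}(i), moves preserve both the weight and
accessibility. If one of the runners $A_{t-1},A_t$ contains the other, then
the move of residue $t$ is defined and interchanges these two runners.

An exceptional partition has $\eps_j=\ph_j=0$ for $j\neq0$, and
$\ph_0=\eps_0+1\geq2$. So neither end of a string of positive length is
exceptional.

Suppose that Theorem \ref{accessible} is false. Let $w$ be the least weight
of a counterexample. Cores are accessible, so $w\geq1$.

\begin{lem}\label{split}
Let $\nu$ be regular of weight $w$, with $0<\eps_i(\nu)\ph_i(\nu)<w$ for
some $i$. If $i\neq0$, or if the core of $\nu$ is non-empty, then $\nu$ is
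accessible.
\end{lem}
\begin{proof}
Put $a=\eps_i(\nu)$, $b=\ph_i(\nu)$ and $\nu_0=\te_i^a\nu$. Let $\kappa$ be
the core of $\nu_0$. By \eqref{weight change}, the partitions $\nu_0$ and
$\tf_i^a\kappa$ have weights $w-ab$ and $ab$, both less than $w$. The first
is not exceptional, being an end of a string of positive length. The second
has a normal $i$-node and the same core as $\nu$, so it is not exceptional
either. Both are therefore accessible, and so is $\nu$ by Proposition
\ref{string}(ii).
\end{proof}

Let $\mu$ be a counterexample of weight $w$ and of least size. A move that
removed nodes would give a smaller counterexample. Hence
\begin{equation}\label{minimal}
\eps_j(\mu)=0\quad\text{whenever}\quad\eps_j(\mu)\ph_j(\mu)=0.
\end{equation}
As $\mu$ is not exceptional, we can choose $i$ with $\eps_i(\mu)>0$, and
with $i\neq0$ if the core of $\mu$ is empty. Put $a=\eps_i(\mu)$ and
$b=\ph_i(\mu)$. Then $b>0$ by \eqref{minimal}, and $ab\leq w$ by
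\eqref{weight change}. Lemma \ref{split} forces $ab=w$. So
$\mu=\tf_i^a\kappa$ for a core $\kappa$ with $a+b$ addable $i$-nodes.

Choose $t\equiv i\pmod p$ so that $\kappa$ has runners $A_{t-1}=I(a+b)$ and
$A_t=I(0)$. Then $\mu$ has runners $A_{t-1}=I(b)$ and
$$A_t=R:=I(0)\cup\{b,b+1,\ldots,a+b-1\}.$$
The runner $R$ has charge $a$. We write $(R;c_1,\ldots,c_{p-1})$ for a
partition having $p$ consecutive runners $R,I(c_1),\ldots,I(c_{p-1})$. The
runner immediately before $R$ is then $I(c_{p-1}+1)$. Our partition $\mu$
has this form, with $c_{p-1}=b-1$.

\begin{lem}\label{charges}
We have $a\geq c_1\geq\dots\geq c_{p-1}=b-1$ and $a\geq b$.
\end{lem}
\begin{proof}
For $j\neq i,i+1$, the $j$-signature of $\mu$ comes from two flush runners,
so it involves only one sign. The $(i+1)$-signature comes from $R$ and
$I(c_1)$. It involves only one sign if $c_1<0$ or $c_1>a+b$. Otherwise it is
\begin{equation}\label{right signature}
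-^{\min(b,\,c_1)}\,+^{\min(a,\,a+b-c_1)}.
\end{equation}
In all cases $\eps_j(\mu)\ph_j(\mu)=0$ for $j\neq i$. By \eqref{minimal} we
get $h_j(\mu)\geq0$ for $j\neq i$, which is the chain of inequalities. If
$a=b-1$, then also $h_i(\mu)=1$. The core of $\mu$ is then empty and $i=0$,
contrary to the choice of $i$.
\end{proof}

\subsection{Rearranging the runners}
We now obtain a contradiction by showing that $\mu$ is accessible. Moves of
residue other than $i$ permute the charges $a,c_1,\ldots,c_{p-1}$ of
$A_t,\ldots,A_{t+p-1}$. These charges are not all equal, by Lemma
\ref{charges}. So if $i=0$, such moves never produce an empty core. By Lemma
\ref{split}, it is therefore enough to reach, by such moves, a partition
with $0<\eps_i\ph_i<ab$. The moves that interchange two flush runners allow
us to permute $c_1,\ldots,c_{p-1}$ arbitrarily. There are three cases.

\smallskip
\noindent Case (i): Some $c_j$ satisfies $b\leq c_j\leq a+b-2$. Bring $c_j$
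to the last place, so that $R$ is preceded by $I(c_j+1)$. The $i$-signature
becomes $+^b-^{a+b-1-c_j}$. As $1\leq a+b-1-c_j\leq a-1$, we have
$0<\eps_i\ph_i<ab$.

\smallskip
\noindent Case (ii): We are not in Case (i), and $b\geq2$. Since
$c_j\leq a\leq a+b-2$, every $c_j$ equals $b-1$. By \eqref{right signature},
the $(i+1)$-signature is $-^{b-1}+^a$. The $(i+1)$-move transfers the
$a-b+1$ largest beads of $A_t$ to $A_{t+1}$, and leaves
$$A_t=I(0)\cup\{b,\ldots,2b-2\}.$$
As $p\geq3$, it does not change $A_{t-1}=I(b)$. The $i$-signature becomes
$+^b-^{b-1}$, and $0<b(b-1)<ab$.

\smallskip
\noindent Case (iii): We are not in Case (i), and $b=1$. Then $w=a$, and
$R=I(a+1)\setminus\{0\}$ has quotient component $(1^w)$. For some $r$ with
$0\leq r\leq p-2$, we have $c_1=\dots=c_r=a$ and
$c_{r+1}=\dots=c_{p-1}=0$. In this case we use moves of all residues. If
$c\geq a$ or $c\leq-1$, then one of $I(c+1)$ and $R$ contains the other.
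Interchanging them gives a move between
$$(R;d_1,\ldots,d_{p-2},c)\quad\text{and}\quad(R;c+1,d_1,\ldots,d_{p-2}).$$
Combining this with permutations, we can raise by one any entry that is at
least $a$, and lower by one any entry that is at most $0$. We can therefore
reach the partition $(R;c'_1,\ldots,c'_{p-1})$ with
\begin{align*}
c'_j&=a+(a-1)j&&(1\leq j\leq r),\\
c'_{p-j}&=(a-1)(1-j)&&(1\leq j\leq p-1-r).
\end{align*}
For $-(p-1-r)\leq j\leq r$, its runner $j$ places after $R$ has charge
$a+(w-1)j$. So its core is $\rho(w)$, and $R$ is the runner numbered
$p-1-r\geq1$. This partition is accessible by Proposition \ref{rouquier}.

\smallskip
In each case $\mu$ is accessible. This contradiction proves Theorem
\ref{accessible}.\qed

\subsection{Return to modules}

\begin{proof}[Proof of Theorem \ref{main hecke} and Corollary
\ref{main simple}]
Lemmas \ref{upper} and \ref{reduction} give
$$\cx(D_0^\mu)\leq\cx(\overline{D_0^\mu})\leq w.$$
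If $\mu$ is not exceptional, then $\cx(D_0^\mu)\geq w$ by Theorem
\ref{accessible} and Proposition \ref{lower}, and both inequalities are
equalities. Suppose that $\mu$ is exceptional. Then $|\mu|=pw$, and the
restriction of $D_0^\mu$ to $\Hk_{pw-1}$ equals its $0$-restriction. By
\eqref{weight change}, this lies in a block of weight $w-2$. The same is
then true of the restriction of $\overline{D_0^\mu}$. So
$\cx(\overline{D_0^\mu})<w$ by Lemma \ref{upper}.

If $\dim D^\mu=\dim D_0^\mu$, then $\overline{D_0^\mu}\cong D^\mu$, and the
first statement of the corollary follows. The dimensions agree when $w\leq4$
and $w<p$, because James's conjecture holds in this range. This is classical
for $w\leq1$, and is proved in \cite{Ri}, \cite{F3} and \cite{F4} for
$w=2$, $3$ and $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main specht}]
Assume (i). We claim that $S_0^\lambda$ has a composition factor $D_0^\mu$
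with $\mu$ not exceptional. If the core of $\lambda$ is non-empty, then any
composition factor will do. Otherwise $\lambda$ has a removable node of some
residue $i\neq0$, by Lemma \ref{pxp}. The $i$-restriction of $S_0^\lambda$
is then non-zero. As $i$-restriction is exact, some composition factor
$D_0^\mu$ has $\eps_i(\mu)>0$. This proves the claim. We have seen that
$\overline{D_0^\mu}$ has complexity $w$, so one of its composition factors
has complexity $w$. These are among the composition factors of $S^\lambda$,
and (ii) follows.

Conversely, let $\lambda$ be $p\times p$. By Lemma \ref{pxp},
\eqref{weight change} and the branching rule, we have $|\lambda|=pw$, and
the restriction of $S^\lambda$ to $\Sym_{pw-1}$ lies in a block of weight
$w-2$. Lemma \ref{upper} then shows that every composition factor of
$S^\lambda$ has complexity less than $w$. So (ii) implies (i).

All reductions of the character labelled by $\lambda$ have the same
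composition factors as $S^\lambda$, so (iii) implies (ii). For the converse
it suffices to find a semisimple reduction, and there is a standard way to
do so. Choose a basis of the Specht lattice over $\Z_p$ adapted to a
composition series of its reduction, with $N$ layers. Each group element
acts by a block matrix $(M_{rs})$ in which $M_{rs}$ is divisible by $p$ for
$r>s$. Adjoin $\varpi=p^{1/N}$, and multiply the basis vectors of the $s$th
layer by $\varpi^s$. The blocks become $\varpi^{s-r}M_{rs}$, and they are
divisible by $\varpi$ whenever $r\neq s$. So the new lattice has semisimple
reduction.
\end{proof}

\begin{rem}
Section \ref{ribbon} and the proof of Theorem \ref{accessible} use only that
$p$ is an integer with $p\geq3$. So, at a complex root of unity of any order
$e\geq3$, the simple module of the Hecke algebra labelled by a
non-exceptional $e$-regular partition has complexity at least the $e$-weight
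of that partition.
\end{rem}

\end{document}
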